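\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LR}{\mathcal{LR}}
\newcommand{\Hv}{\mathcal{H}^{(n)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The Littlewood--Richardson commutativity bijection as a matrix transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symmetry $c_{\mu\nu}^\lambda=c_{\nu\mu}^\lambda$ of Littlewood--Richardson coefficients is realised by Azenhas's deletion procedure on tableaux, and by a path removal procedure on hives. Azenhas, King and Terada proved that both procedures are involutive bijections. We give a short, self-contained proof of their theorem. On the array that counts the entries in each row of a tableau, the whole procedure acts as a product of Lusztig's piecewise-linear moves, one for each triple of indices. This product is an involution because its rational lift transposes a matrix. Its involutive nature then forces it to interchange the semistandard and lattice permutation conditions.
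\end{abstract}

\section{Introduction and statement of results}\label{Sec-intro}

Fix a positive integer $n$, and let $\lambda$, $\mu$ and $\nu$ be partitions with at most $n$ parts. The Littlewood--Richardson (LR) coefficient $c_{\mu\nu}^\lambda$ is the coefficient of the Schur function $s_\lambda$ in the product $s_\mu s_\nu$. It counts the set $\LR(\lambda/\mu,\nu)$ of LR tableaux of shape $\lambda/\mu$ and weight $\nu$, and also the set $\Hv(\lambda,\mu,\nu)$ of LR hives with boundary labels $\lambda$, $\mu$ and $\nu$ \cite{KT,Bu}. The coefficient is symmetric in $\mu$ and $\nu$, but the definitions of these sets are not.

Azenhas \cite{Az1} accounted for the symmetry by a map $\rho^{(n)}$ that empties a tableau through successive deletions and records where each of them ends. Its counterpart $\sigma^{(n)}$ in \cite{AKT} empties a hive by removing paths. The two maps are described in Definitions~\ref{Def-rho} and~\ref{Def-sigma} below. Our purpose is to give a short proof of the main theorem of \cite{AKT}.

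\begin{Theorem}[Azenhas, King and Terada]\label{The-main}
The deletion and path removal procedures pass only through LR tableaux and LR hives, respectively. They define bijections
\[
\rho^{(n)}:\LR(\lambda/\mu,\nu)\to\LR(\lambda/\nu,\mu),
\qquad
\sigma^{(n)}:\Hv(\lambda,\mu,\nu)\to\Hv(\lambda,\nu,\mu),
\]
and both $\rho^{(n)}\rho^{(n)}$ and $\sigma^{(n)}\sigma^{(n)}$ are the identity.
\end{Theorem}

\subsection{Commutativity involutions and earlier proofs}

Pak and Vallejo \cite{PV2}, who write $\rho_3$ for $\rho^{(n)}$, conjectured that it coincides with tableau switching \cite{BSS} and with two maps built from the Sch\"utzenberger involution. Danilov and Koshevoy \cite{DK} identified these other maps with one another and with the commutor of Henriques and Kamnitzer \cite{HK}, but did not treat $\rho_3$.

Theorem~\ref{The-main} is proved for tableaux in \cite[Sections 3--6]{AKT}, and for hives in \cite[Sections 7--10]{AKT} and \cite{TKA}. These proofs follow individual paths and analyse the ways in which they can meet and separate. Azenhas \cite{Az2} later gave another proof. She establishes Knuth relations for the internal insertion operators of Sagan and Stanley \cite{SS}, uses them to identify $\rho^{(n)}$ with tableau switching, and then appeals to the involutive nature of switching.

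There is also an explanation of the symmetry through canonical bases. Berenstein and Zelevinsky \cite[Section 3]{BZ} express $c_{\mu\nu}^\lambda$ as the number of canonical basis elements satisfying two families of inequalities, which the Kashiwara involution interchanges. Kamnitzer and Tingley \cite{KaTi} show that this involution yields the Henriques--Kamnitzer commutor. This picture guides our argument, although none of its results is assumed.

\subsection{The present proof}

An LR tableau or hive is specified by $\mu$, $\nu$ and a triangular array $U$, subject to inequalities of the form $\eps_l(U)\leq\mu_l-\mu_{l+1}$ and $\eps^*_l(U)\leq\nu_l-\nu_{l+1}$. This is recalled in Section~\ref{Sec-notation}. The proof then has three steps.
\begin{enumerate}
\item The deletion procedure sends $(\mu,U,\nu)$ to $(\nu,\Sigma U,\mu)$, where $\Sigma$ is a fixed product of moves that each change three entries of $U$. This is a count of what happens in a single row (Section~\ref{Sec-del}).
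\item The map $\Sigma$ is an involution. This comes from one identity between $3\times3$ matrices (Section~\ref{Sec-inv}).
\item The map $\Sigma$ interchanges $\eps_l$ and $\eps_l^*$. This follows by applying the second step to two subarrays of $U$ (Section~\ref{Sec-bij}).
\end{enumerate}
Section~\ref{Sec-hive} checks that a path removal is a deletion written in other coordinates.

The tools are known. The move and its rational lift are due to Lusztig \cite{Lu1,Lu2}, and the method of proving piecewise-linear identities by uniqueness of matrix factorisations is developed in \cite{BFZ}. We write the matrix identity as a local Yang--Baxter equation, in the manner of \cite{Se}. Noumi and Yamada \cite{NY} treat row insertion by matrix equations, and Kuniba, Maruyama and Okado \cite{KMO} build the combinatorial $R$-matrix from three-dimensional local moves. That the deletion procedure acts on $U$ independently of $\mu$ and $\nu$ was observed in \cite[Section 11]{AKT}. What is new here, to our knowledge, is the factorisation of that action into Lusztig's moves and the resulting proof of Theorem~\ref{The-main}.

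\section{Notation and definitions}\label{Sec-notation}

\subsection{Tableaux and their coordinates}

An \emph{LR tableau} of shape $\lambda/\mu$ and weight $\nu$ has $\nu_i$ entries $i$ for each $i\geq1$, placed in the skew diagram so as to increase weakly along rows and strictly down columns. It must also have the \emph{lattice permutation property}: for all $l,q\geq1$, the number of entries $l+1$ in the first $q$ rows is at most the number of entries $l$ in the first $q-1$ rows. This implies that no entry of row $j$ exceeds $j$. We write $0$ in each cell of $\mu$, so that an LR tableau is a filling in the following sense.

\begin{Definition}
A \emph{filling} consists of $n$ left-justified rows, possibly empty, with row $j$ a weakly increasing word in $0,1,\dots,j$. Its \emph{coordinates} are $(\mu,U,\nu)$, where $\mu_j$ is the number of zeros in row $j$, $\nu_i$ is the total number of entries $i$, and
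\[
U_{ij}=\text{the number of entries $i$ in row $j$}\qquad(1\leq i<j\leq n).
\]
\end{Definition}

As in \cite{AKT}, any array $U=(U_{ij})_{1\leq i<j\leq n}$ of non-negative integers is called a \emph{$U$-system}. Given a $U$-system and $\mu,\nu\in\mathbb{Z}_{\geq0}^n$, there is a filling with coordinates $(\mu,U,\nu)$ if and only if
\begin{equation}\label{Eq-filling}
\sum_{k>j}U_{jk}\leq\nu_j\qquad(1\leq j\leq n),
\end{equation}
and it is then unique.

\subsection{Hives, edge labels and gradients}

Take the triangular grid with vertices $(i,j)$, $0\leq i\leq j\leq n$. Label the edges joining $(i,j)$ to $(i,j-1)$, $(i-1,j)$ and $(i-1,j-1)$, where they exist, by $\alpha_{ij}$, $\beta_{ij}$ and $\gamma_{ij}$, respectively. The labelling is an \emph{LR $n$-hive} if the labels are non-negative integers, $\alpha+\beta=\gamma$ in every elementary triangle, and the three \emph{rhombus gradients}
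\begin{equation}\label{Eq-gradients}
U_{ij}=\alpha_{ij}-\alpha_{i-1,j}=\beta_{ij}-\beta_{i,j-1},\qquad
\alpha_{i-1,j-1}-\alpha_{ij},\qquad
\beta_{i,j-1}-\beta_{i+1,j}
\end{equation}
are non-negative for $1\leq i<j\leq n$. The $U_{ij}$ are the \emph{upright} gradients. The hive lies in $\Hv(\lambda,\mu,\nu)$ if $\gamma_{jj}=\lambda_j$, $\alpha_{0j}=\mu_j$ and $\beta_{jn}=\nu_j$ for all $j$. Its \emph{coordinates} $(\mu,U,\nu)$ determine it, since
\begin{equation}\label{Eq-labels}
\alpha_{ij}=\mu_j+\sum_{h\leq i}U_{hj},\qquad
\beta_{ij}=\nu_i-\sum_{k>j}U_{ik},\qquad
\gamma_{ij}=\alpha_{i-1,j}+\beta_{ij}.
\end{equation}

\subsection{Connection between the two models}

For $1\leq l<n$ put
\begin{equation}\label{Eq-eps}
\begin{aligned}
\eps_l(U)&=\max_{1\leq p\leq l}\Big(U_{p,l+1}+\sum_{i<p}(U_{i,l+1}-U_{il})\Big),\\
\eps^*_l(U)&=\max_{l<q\leq n}\Big(U_{lq}+\sum_{k>q}(U_{lk}-U_{l+1,k})\Big).
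\end{aligned}
\end{equation}
For a $U$-system $U$ and $\mu,\nu\in\mathbb{Z}_{\geq0}^n$, call $(\mu,U,\nu)$ \emph{admissible} if
\begin{equation}\label{Eq-adm}
\eps_l(U)\leq\mu_l-\mu_{l+1}\quad\text{and}\quad
\eps^*_l(U)\leq\nu_l-\nu_{l+1}\qquad(1\leq l<n).
\end{equation}
The terms $p=1$ and $q=n$ show that $\mu$ and $\nu$ are then partitions. The usual correspondence between tableaux and hives \cite{Bu,PV1} takes the following form.

\begin{Lemma}\label{Lem-adm}
The coordinates of LR tableaux are precisely the admissible triples, and so are the coordinates of LR hives. Equating coordinates identifies $\LR(\lambda/\mu,\nu)$ with $\Hv(\lambda,\mu,\nu)$.
\end{Lemma}

\begin{proof}
In terms of the numbers (\ref{Eq-labels}), admissibility reads
\begin{equation}\label{Eq-ab}
\alpha_{p,l+1}\leq\alpha_{p-1,l}\quad(1\leq p\leq l<n),\qquad
\beta_{l+1,q}\leq\beta_{l,q-1}\quad(1\leq l<q\leq n).
\end{equation}
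This is the non-negativity of the last two gradients in (\ref{Eq-gradients}). It implies $\beta_{11}\geq\dots\geq\beta_{nn}=\nu_n\geq0$, so all the numbers (\ref{Eq-labels}) are non-negative and (\ref{Eq-filling}) holds. The triangle conditions are automatic, and the assertion about hives follows.

In a filling, $\alpha_{ij}$ counts the entries $\leq i$ in row $j$, $\beta_{ij}$ counts the entries $i$ in the first $j$ rows, and $\gamma_{jj}$ is the length of row $j$. The second family in (\ref{Eq-ab}) is therefore the lattice permutation property. The first says that each entry $\leq p$ of row $l+1$ has an entry $<p$ above it, for $1\leq p\leq l$. The same statement for $p=l+1$ is $\gamma_{l+1,l+1}\leq\gamma_{ll}$, which is the sum of the cases $p=l$ and $q=l+1$ of (\ref{Eq-ab}). These are all the conditions on an LR tableau.
\end{proof}

\section{The action of deletions on coordinates}\label{Sec-del}

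We state the definition of \cite[Sections 3 and 4]{AKT} for arbitrary fillings, so that we need not know in advance that deletions preserve the LR conditions.

\begin{Definition}\label{Def-rho}
Let row $k$ be the lowest non-empty row of a filling. A \emph{deletion} removes the last entry $x$ of this row and produces a \emph{terminating row number}, as follows.
\begin{enumerate}
\item[(i)] If $x=k$, it is discarded and the number is $0$.
\item[(ii)] If $0<x<k$, it is passed to row $k-1$, where it displaces the rightmost entry smaller than itself. A displaced positive entry is passed to the next row up in the same way. This continues until a $0$ is displaced and discarded. The number is that of the row which lost the $0$.
\item[(iii)] If $x=0$, it is discarded and the number is $k$.
\end{enumerate}
Apply deletions to a filling $T$ until it is empty. Row $k$ of $\rho^{(n)}T$ lists, in order of occurrence, the terminating row numbers of the deletions from row $k$.
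\end{Definition}

A deletion \emph{fails} if some entry is passed to a row with no smaller entry, and $\rho^{(n)}T$ is then undefined. An entry passed to row $j$ lies in $\{1,\dots,j\}$, so a deletion that does not fail produces another filling.

\begin{Definition}\label{Def-Sigma}
For $i<j<k$, the \emph{move} $B_{ijk}$ acts on a $U$-system by
\begin{equation}\label{Eq-move}
(U_{ij},U_{ik},U_{jk})=(a,b,c)\longmapsto(a+b-m,\ m,\ b+c-m),\qquad m=\min(a,c),
\end{equation}
leaving the other entries fixed. The map $\Sigma$ applies every move once, in the order given by the nested loops
\[
k=n,n-1,\dots,3\ \text{(outermost)},\qquad j=k-1,\dots,2,\qquad i=j-1,\dots,1.
\]
\end{Definition}

Each move preserves non-negativity, and is an involution because the minimum of $a+b-m$ and $b+c-m$ is $b$.

\begin{Example}
For $\lambda=(5,5,3,3)$, $\mu=(4,3,2,0)$ and $\nu=(4,2,1,0)$, the deletions give
\[
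T=\begin{matrix}0&0&0&0&1\\0&0&0&1&2\\0&0&2\\1&1&3\end{matrix}
\qquad\longmapsto\qquad
\rho^{(4)}T=\begin{matrix}0&0&0&0&1\\0&0&1&1&2\\0&2&2\\1&3&3\end{matrix}
\]
Write a $U$-system as $(U_{12};U_{13},U_{23};U_{14},U_{24},U_{34})$. The four moves of $\Sigma$ carry the $U$-system of $T$ to that of $\rho^{(4)}T$:
\begin{align*}
(1;0,1;2,0,1)&\xrightarrow{B_{234}}(1;0,0;2,1,0)\xrightarrow{B_{134}}(1;2,0;0,1,2)\\
&\xrightarrow{B_{124}}(0;2,0;1,0,2)\xrightarrow{B_{123}}(2;0,2;1,0,2).
\end{align*}
\end{Example}

\begin{Proposition}\label{Prop-del}
Let $T$ be a filling with coordinates $(\mu,U,\nu)$, and let $V=\Sigma U$. Then $\rho^{(n)}T$ is defined if and only if there is a filling with coordinates $(\nu,V,\mu)$, in which case it is that filling.
\end{Proposition}

\begin{proof}
Suppose that the rows below row $k$ have been emptied, and consider the deletions from row $k$. This row now holds all $\nu_k$ entries $k$, so there are first $\nu_k$ deletions of type (i). Those of type (ii) then pass a weakly decreasing sequence to row $k-1$, and those of type (iii) come last. What happens in a row depends only on its contents and on the sequence passed to it. We may therefore treat the rows $j=k-1,\dots,1$ one at a time. Assume for the moment that each has enough zeros.

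Let row $j$ contain $a_i$ entries $i$, and let it receive a weakly decreasing sequence with $b_i$ entries $i$, for $1\leq i\leq j$. An arriving entry cannot displace an earlier arrival, so it displaces the largest remaining original entry smaller than itself. The set of candidates only shrinks, so the displaced entries again form a weakly decreasing sequence. In particular, the deletions ending in row $j$ come after those that go higher. Thus row $k$ of $\rho^{(n)}T$ is weakly increasing.

For $0\leq i<j$, let $c_i$ count the arrivals that are greater than $i$ and displace an entry $\leq i$. Then $c_{j-1}=b_j$, and $c_0$ is the number of deletions ending in row $j$. For $i\geq1$, only these $c_i$ arrivals can displace an $i$, and they do so as long as an original $i$ remains. Hence $m_i=\min(a_i,c_i)$ entries $i$ are passed on, the row is left with $a_i+b_i-m_i$ of them, and $c_{i-1}=b_i+c_i-m_i$. The step
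\[
(a_i,b_i,c_i)\longmapsto(a_i+b_i-m_i,\ m_i,\ c_{i-1})
\]
is exactly (\ref{Eq-move}).

Now store $a_1,\dots,a_{j-1}$ in positions $(1,j),\dots,(j-1,j)$ of the array, and $b_1,\dots,b_j$ in positions $(1,k),\dots,(j,k)$. For $j=k-1$, this is where they stand in the $U$-system of the current filling. Applying $B_{j-1,j,k},\dots,B_{1jk}$ in turn leaves the new contents of row $j$ in the positions $(i,j)$, and the sequence passed to row $j-1$ in the positions $(i,k)$ with $i<j$, ready for the next row. It leaves $c_0$ in position $(j,k)$, which no later move of $\Sigma$ involves. By induction along the loops defining $\Sigma$, exactly $V_{jk}$ deletions from row $k$ end in row $j$.

Row $j$ starts with $\mu_j$ zeros and never gains any. So no deletion fails if and only if $\sum_{k>j}V_{jk}\leq\mu_j$ for all $j$, which is (\ref{Eq-filling}) for $(\nu,V,\mu)$. In that case row $k$ of $\rho^{(n)}T$ has $\nu_k$ zeros and $V_{jk}$ entries $j$ for $1\leq j<k$. Each zero in row $j$ of $T$ accounts for one terminating row number $j$, so $\rho^{(n)}T$ has $\mu_j$ entries $j$ in all.
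\end{proof}

\section{Matrix proof of the involutive nature of $\Sigma$}\label{Sec-inv}

\begin{Proposition}\label{Prop-inv}
For every $n$, the map $\Sigma$ is an involution.
\end{Proposition}

Let $\mathbb{P}$ be the set of non-zero elements of $\mathbb{R}(t)$ whose Laurent expansion at $t=0$ has a positive lowest coefficient, and let $\ord$ denote the exponent of the lowest term. The set $\mathbb{P}$ is closed under sums, products and quotients, and $\ord$ turns these into minima, sums and differences. On arrays $u=(u_{ij})_{1\leq i<j\leq n}$ with entries in $\mathbb{P}$, define $\tilde B_{ijk}$ by
\[
(u_{ij},u_{ik},u_{jk})=(a,b,c)\longmapsto(a',b',c')=\Big(\frac{ab}{a+c},\ a+c,\ \frac{bc}{a+c}\Big).
\]
Let $\tilde\Sigma$ apply these maps in the order of Definition~\ref{Def-Sigma}. Comparison with (\ref{Eq-move}) gives
\begin{equation}\label{Eq-ord}
\ord(\tilde\Sigma u)=\Sigma(\ord u).
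\end{equation}

For $i<j$, let $X_{ij}(a)$ be the $n\times n$ identity matrix with its submatrix in rows and columns $i,j$ replaced by $\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$. These matrices are symmetric and invertible, and two of them commute if they have no index in common. For $i<j<k$ we have
\begin{equation}\label{Eq-YB}
X_{ij}(a)\,X_{ik}(b)\,X_{jk}(c)=X_{jk}(c')\,X_{ik}(b')\,X_{ij}(a'),
\end{equation}
because in rows and columns $i,j,k$ the two sides are
\[
\begin{pmatrix}0&0&1\\0&1&a+c\\1&b&bc\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&0&1\\0&1&b'\\1&a'+c'&b'c'\end{pmatrix}.
\]
Consider the words
\[
P_k=X_{1k}X_{2k}\cdots X_{k-1,k},\qquad M_k=P_1P_2\cdots P_k,
\]
with $P_1$ and $M_0$ empty. The \emph{value} $W(u)$ of a word $W$ is the matrix obtained by substituting $X_{ij}(u_{ij})$ for each letter $X_{ij}$.

\begin{Lemma}\label{Lem-unique}
The matrix $M_n(u)$ determines $u$.
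\end{Lemma}

\begin{proof}
No letter of $M_{n-1}$ has the index $n$. So the last row of $M_n(u)$ is that of $P_n(u)$, namely
\[
(1,\ u_{1n},\ u_{1n}u_{2n},\ \dots,\ u_{1n}u_{2n}\cdots u_{n-1,n}).
\]
Its successive ratios are the $u_{in}$. These determine $M_{n-1}(u)=M_n(u)P_n(u)^{-1}$, and we continue by induction.
\end{proof}

\begin{Lemma}\label{Lem-transpose}
The matrix $M_n(\tilde\Sigma u)$ is the transpose of $M_n(u)$.
\end{Lemma}

\begin{proof}
Two operations preserve the value of a word in which each letter occurs once. One is to exchange adjacent letters with no common index, which we denote by $\sim$. The other, by (\ref{Eq-YB}), is to reverse three consecutive letters $X_{ij}X_{ik}X_{jk}$ while applying $\tilde B_{ijk}$ to the array. We write $\to$ for a succession of operations of either kind.

Fix $k$ and put $Q_j=X_{1k}\cdots X_{jk}$, with $Q_0$ empty. For $1\leq j<k$,
\begin{align*}
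P_jQ_j&\sim(X_{1j}X_{1k})\cdots(X_{j-1,j}X_{j-1,k})\,X_{jk}\\
&\to X_{jk}\,(X_{1k}X_{1j})\cdots(X_{j-1,k}X_{j-1,j})\ \sim\ X_{jk}\,Q_{j-1}P_j,
\end{align*}
where $X_{jk}$ travels to the left by means of $\tilde B_{j-1,j,k},\dots,\tilde B_{1jk}$, in this order. Since $X_{jk}$ commutes with every letter of $M_{j-1}$, we obtain
\[
M_jQ_j\to X_{jk}\,(M_{j-1}Q_{j-1})\,P_j.
\]
Starting from $M_k=M_{k-1}Q_{k-1}$ and using this for $j=k-1,\dots,1$ gives
\[
M_k\to X_{k-1,k}\cdots X_{2k}X_{1k}\,M_{k-1}.
\]
Doing so for $k=n,\dots,2$ reverses the word $M_n$, and applies to the array exactly the moves of $\tilde\Sigma$ in their defining order. Hence $M_n(u)$ is the value of the reversed word at $\tilde\Sigma u$. As every factor is symmetric, that value is the transpose of $M_n(\tilde\Sigma u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop-inv}]
Given $U$, put $u_{ij}=t^{U_{ij}}$. Lemma~\ref{Lem-transpose}, used twice, gives $M_n(\tilde\Sigma^2u)=M_n(u)$. So $\tilde\Sigma^2u=u$ by Lemma~\ref{Lem-unique}, and $\Sigma^2U=U$ by (\ref{Eq-ord}).
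\end{proof}

\section{The involution between $\LR(\lambda/\mu,\nu)$ and $\LR(\lambda/\nu,\mu)$}\label{Sec-bij}

\begin{Proposition}\label{Prop-eps}
For every $U$-system $U$ and $1\leq l<n$, we have $\eps_l(\Sigma U)=\eps^*_l(U)$ and $\eps^*_l(\Sigma U)=\eps_l(U)$. Hence $(\mu,U,\nu)$ is admissible if and only if $(\nu,\Sigma U,\mu)$ is admissible.
\end{Proposition}

\begin{proof}
Partially order the triples $i<j<k$ componentwise. Two triples with two common indices are comparable. Two triples with at most one common index give moves on disjoint sets of positions, and these commute. So $\Sigma$ may be computed by applying the moves in any order that, like the defining one, puts larger triples before smaller ones.

The triples contained in $\{l,\dots,n\}$ form an upper set, and those contained in $\{1,\dots,l+1\}$ form a lower set disjoint from it. Composing from right to left, we therefore have
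\begin{equation}\label{Eq-split}
\Sigma=\Sigma_-\,\Gamma\,\Sigma_+,
\end{equation}
where $\Sigma_+$ and $\Sigma_-$ are the maps of Definition~\ref{Def-Sigma} for the subarrays on $\{l,\dots,n\}$ and $\{1,\dots,l+1\}$. Both are involutions by Proposition~\ref{Prop-inv}. The factor $\Gamma$ consists of the moves $B_{ijk}$ with $i<l$ and $k>l+1$, none of which involves position $(l,l+1)$. Let $z(U)=U_{l,l+1}$. We claim that
\begin{equation}\label{Eq-z}
z(\Sigma_-U)=\eps_l(U),\qquad z(\Sigma_+^{-1}U)=\eps^*_l(U).
\end{equation}

The map $\Sigma_-$ begins with $B_{i,l,l+1}$ for $i=l-1,\dots,1$, and none of its other moves involves position $(l,l+1)$. By (\ref{Eq-move}), these moves change the entry $z$ in that position by
\[
z\longmapsto\max(U_{i,l+1},\ z+U_{i,l+1}-U_{il}).
\]
Since each move is an involution, $\Sigma_+^{-1}$ may be computed by applying the moves of $\Sigma_+$ in increasing lexicographic order of $(i,j,k)$. It then begins with $B_{l,l+1,k}$ for $k=l+2,\dots,n$, and none of its other moves involves position $(l,l+1)$. These moves act by
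\[
z\longmapsto\max(U_{lk},\ z+U_{lk}-U_{l+1,k}).
\]
Starting from $z=U_{l,l+1}$, the two recursions produce the two maxima in (\ref{Eq-eps}). This proves (\ref{Eq-z}).

Now (\ref{Eq-split}) and (\ref{Eq-z}) give
\[
\eps_l(\Sigma U)=z(\Sigma_-\Sigma U)=z(\Gamma\,\Sigma_+U)=z(\Sigma_+U)=z(\Sigma_+^{-1}U)=\eps_l^*(U).
\]
Replacing $U$ by $\Sigma U$ gives the other identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{The-main} for tableaux]
Let $T\in\LR(\lambda/\mu,\nu)$ have coordinates $(\mu,U,\nu)$. By Lemma~\ref{Lem-adm} and Proposition~\ref{Prop-eps}, there is an LR tableau $S$ with coordinates $(\nu,\Sigma U,\mu)$. By Proposition~\ref{Prop-del}, $\rho^{(n)}T$ is defined and equals $S$. There are $\lambda_k$ deletions from row $k$, so $S\in\LR(\lambda/\nu,\mu)$. In the same way $\rho^{(n)}S$ has coordinates $(\mu,\Sigma^2U,\nu)=(\mu,U,\nu)$, and so equals $T$. Thus $\rho^{(n)}$ is an involution, and in particular a bijection.

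Finally, let $T'$ be any filling met while emptying $T$. Then $\rho^{(n)}T'$ is obtained from $S$ by emptying the rows below some row $k$, erasing an initial segment of row $k$, and moving the rest of that row to the left. This is still an LR tableau: each remaining cell of row $k$ holds an entry at least as large as before, and erasing entries from the last row preserves the lattice permutation property. Propositions~\ref{Prop-del} and~\ref{Prop-eps} now show that the coordinates of $T'$ are admissible, so $T'$ is an LR tableau.
\end{proof}

\section{Path removals from hives}\label{Sec-hive}

We recall the procedure of \cite[Sections 7 and 8]{AKT}, naming each edge by its label. The $j$th \emph{diagonal} of a hive is the strip crossed, from bottom to top, by the edges $\gamma_{jj},\alpha_{j-1,j},\gamma_{j-1,j},\dots,\gamma_{1j},\alpha_{0j}$.

\begin{Definition}\label{Def-sigma}
A \emph{path removal} from an LR $k$-hive with $\lambda_k>0$ acts as follows.
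\begin{enumerate}
\item[(i)] If $\nu_k>0$, the labels $\gamma_{kk}$ and $\beta_{kk}$ are lowered by $1$.
\item[(ii)] If $\nu_k=0$ and some $U_{ik}>0$, a path starts with $\gamma_{kk},\alpha_{k-1,k}$. From $\alpha_{ij}$ with $i\geq1$, it climbs its diagonal through $\gamma_{ij},\alpha_{i-1,j}$ if $U_{ij}=0$, and turns left through $\beta_{i,j-1},\alpha_{i-1,j-1}$ if $U_{ij}>0$. It ends at \emph{level} $j$ on reaching $\alpha_{0j}$. Along the path, the $\alpha$ and $\gamma$ labels are lowered by $1$ and the $\beta$ labels are raised by $1$.
\item[(iii)] Otherwise all $\alpha$ and $\gamma$ labels of the $k$th diagonal are lowered by $1$.
\end{enumerate}
Given $H\in\Hv(\lambda,\mu,\nu)$, take $k=n,\dots,1$ in turn, remove paths until $\gamma_{kk}=0$, and then discard the $k$th diagonal. Let $V_{jk}$ count the paths of type (ii) at stage $k$ that end at level $j$. Then $\sigma^{(n)}H$ is the labelling with boundary $(\lambda,\nu,\mu)$ and upright gradients $V_{jk}$.
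\end{Definition}

\begin{proof}[Proof of Theorem~\ref{The-main} for hives]
Identify hives with tableaux by Lemma~\ref{Lem-adm}. Recall that $\alpha_{ij}$ counts the entries $\leq i$ in row $j$, and that $\beta_{ij}$ counts the entries $i$ in the first $j$ rows. We check that each path removal is the deletion of the same type. This is immediate for types (i) and (iii), which remove a $k$ or a $0$ from row $k$.

In type (ii), suppose that the first $\alpha$-edge of the path in diagonal $j$ is $\alpha_{x-1,j}$, where $x$ is the entry passed to row $j$, or $x=k$ if $j=k$. The path climbs as far as $\alpha_{yj}$, where $y$ is the largest entry smaller than $x$ in row $j$. This is the entry that the deletion takes from row $j$. If $y=0$, the path ends at level $j$ and the deletion ends in row $j$. Otherwise the path continues through $\beta_{y,j-1}$ to $\alpha_{y-1,j-1}$, while $y$ is passed to row $j-1$, so our supposition holds again.

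The change in row $j$ lowers by $1$ exactly the $\alpha_{ij}$ with $y\leq i<x$, and passing $y>0$ upwards raises $\beta_{y,j-1}$ by $1$. Hence $\gamma_{ij}=\alpha_{i-1,j}+\beta_{ij}$ is lowered by $1$ for $y<i<x$ and for $i=j=k$, and is otherwise unchanged. These are the changes made along the path.

Discarding the $k$th diagonal corresponds to ignoring the emptied row $k$. The two procedures thus agree at every step and record the same numbers $V_{jk}$. So $\sigma^{(n)}H$ is the hive with coordinates $(\nu,\Sigma U,\mu)$, and all the assertions follow from those for tableaux.
\end{proof}

\section{Concluding remarks}

In both models the commutativity bijection is $(\mu,U,\nu)\mapsto(\nu,\Sigma U,\mu)$. For $n=3$ the map $\Sigma$ is a single move. For $n=4$ its involutive nature is the identity
\[
B_{123}B_{124}B_{134}B_{234}=B_{234}B_{134}B_{124}B_{123},
\]
the piecewise-linear form of a known solution of the tetrahedron equation \cite{Se}.

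For general $n$, one may read $U$ as a Lusztig datum, with the positive roots ordered as the letters of $M_n$. The proof of Lemma~\ref{Lem-transpose} exhibits $\Sigma$ as the transition map to the reverse order, and by \cite[Proposition 3.3(iii)]{BZ} this map computes the Kashiwara involution. The deletion procedure is thus a tableau algorithm for the involution through which Kamnitzer and Tingley \cite{KaTi} describe the crystal commutor.

\begin{thebibliography}{KMO}

\bibitem[Az1]{Az1} O. Azenhas, Littlewood--Richardson fillings and their symmetries, in \emph{Matrices and Group Representations (Coimbra, 1998)}, Textos Mat. S\'er. B 19, Univ. Coimbra, 1999, 81--92.

\bibitem[Az2]{Az2} O. Azenhas, Skew RSK and the switching on ballot tableau pairs, arXiv:1808.06095.

\bibitem[AKT]{AKT} O. Azenhas, R.C. King and I. Terada, The involutive nature of the Littlewood--Richardson commutativity bijection, arXiv:1603.05037.

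\bibitem[BSS]{BSS} G. Benkart, F. Sottile and J. Stroomer, Tableau switching: algorithms and applications, \emph{J. Combin. Theory Ser. A} 76 (1996), 11--43.

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, Parametrizations of canonical bases and totally positive matrices, \emph{Adv. Math.} 122 (1996), 49--149.

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, Tensor product multiplicities, canonical bases and totally positive varieties, \emph{Invent. Math.} 143 (2001), 77--128.

\bibitem[Bu]{Bu} A.S. Buch, The saturation conjecture (after A. Knutson and T. Tao), with an appendix by W. Fulton, \emph{Enseign. Math.} 46 (2000), 43--60.

\bibitem[DK]{DK} V.I. Danilov and G.A. Koshevoy, The Robinson--Schensted--Knuth correspondence and the bijections of commutativity and associativity, \emph{Izv. Math.} 72 (2008), 689--716.

\bibitem[HK]{HK} A. Henriques and J. Kamnitzer, The octahedron recurrence and $\mathfrak{gl}_n$ crystals, \emph{Adv. Math.} 206 (2006), 211--249.

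\bibitem[KaTi]{KaTi} J. Kamnitzer and P. Tingley, A definition of the crystal commutor using Kashiwara's involution, \emph{J. Algebraic Combin.} 29 (2009), 261--268.

\bibitem[KT]{KT} A. Knutson and T. Tao, The honeycomb model of $GL_n(\mathbb{C})$ tensor products I: proof of the saturation conjecture, \emph{J. Amer. Math. Soc.} 12 (1999), 1055--1090.

\bibitem[KMO]{KMO} A. Kuniba, S. Maruyama and M. Okado, Multispecies TASEP and combinatorial $R$, arXiv:1506.04490.

\bibitem[Lu1]{Lu1} G. Lusztig, Canonical bases arising from quantized enveloping algebras, \emph{J. Amer. Math. Soc.} 3 (1990), 447--498.

\bibitem[Lu2]{Lu2} G. Lusztig, Total positivity in reductive groups, in \emph{Lie Theory and Geometry}, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem[NY]{NY} M. Noumi and Y. Yamada, Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions, arXiv:math-ph/0203030.

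\bibitem[PV1]{PV1} I. Pak and E. Vallejo, Combinatorics and geometry of Littlewood--Richardson cones, \emph{European J. Combin.} 26 (2005), 995--1008.

\bibitem[PV2]{PV2} I. Pak and E. Vallejo, Reductions of Young tableau bijections, \emph{SIAM J. Discrete Math.} 24 (2010), 113--145.

\bibitem[SS]{SS} B.E. Sagan and R.P. Stanley, Robinson--Schensted algorithms for skew tableaux, \emph{J. Combin. Theory Ser. A} 55 (1990), 161--193.

\bibitem[Se]{Se} S.M. Sergeev, Solutions of the functional tetrahedron equation connected with the local Yang--Baxter equation for the ferro-electric, arXiv:solv-int/9709006.

\bibitem[TKA]{TKA} I. Terada, R.C. King and O. Azenhas, The symmetry of Littlewood--Richardson coefficients: a new hive model involutory bijection, \emph{SIAM J. Discrete Math.} 32 (2018), 2850--2899.

\end{thebibliography}

\end{document}
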